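# Transmission delays give supercritical excitable networks a larger dynamic range than critical ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic range of a network of excitable units is widely held to peak when the largest eigenvalue λ of its adjacency matrix equals one. Larremore, Shew, Ott and Restrepo predicted that transmission delays and refractoriness do not change this. We prove that they do. For a common delay that exceeds the refractory period and is not resonant with it, we determine the response that follows a saturating stimulus in the regime λ > 1. It exceeds its baseline by an explicit multiple of 1/ln(1/η), where η is the stimulus strength. At response threshold F\*, the dynamic range in decibels is therefore proportional to 1/F\*, whereas for λ ≤ 1 it is at most 20 log₁₀(1/F\*) plus a constant. The result covers all regular networks, and every primitive network once the delay is long enough. The conventional 10–90% dynamic range is also unbounded in λ. Finally, we show that sparse stochastic networks of large degree follow the same response law for exponentially long times.

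**A critical network responds to a weak stimulus like the square root of its strength. This amplification is the usual reason given for sensory networks to operate at criticality. We show that a supercritical network with delays can be more sensitive than any power law. Its activity circulates as synchronous volleys. A weak stimulus seeds a few spikes just ahead of a volley, the network amplifies them exponentially, and they eventually replace it. Each replacement makes the volley earlier and so raises the firing rate. The time between replacements depends only on the logarithm of the stimulus.**

## I. INTRODUCTION

Sensory systems distinguish stimuli over many orders of magnitude. Kinouchi and Copelli [1] proposed that networks of excitable units do this best at the transition to self-sustained activity, and experiments on cortical tissue support the idea [2]. Larremore, Shew and Restrepo [3] located the transition at λ = 1 for general topologies. Larremore, Shew, Ott and Restrepo [4] then included delays and refractory states. They concluded that the onset of activity and the maximum dynamic range both stay at λ = 1, and that delays affect only the approach to the steady response.

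Their analysis identifies the response with a fixed point of the governing equation, and the fixed points do not depend on the delays. Here we compute the time average of the actual solution, including the effect of the delay. We obtain a closed formula for the response at any λ > 1, with an error bound. It gives a dynamic range exponentially larger than the maximum found in Ref. [4].

Section II reviews earlier work and Sec. III sets up the model. Section IV proves the response formula, and Sec. V derives the dynamic range. Section VI transfers the formula to finite stochastic networks, and Sec. VII discusses its scope.

## II. BACKGROUND

The response F(η) is the time-averaged fraction of excited nodes when each resting node is stimulated with probability η per step. Write F₀ = lim_{η→0} F(η). Following Ref. [4], we fix a small threshold F\* and define the dynamic range by

$$
\Delta=-10\log_{10}\eta^*,\qquad \eta^*=\inf\{\eta>0:\ F(\eta)\ge F_0+F^*\}. \tag{1}
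$$

In the steady-state theory, F − F₀ is of order η for λ ≠ 1 and of order η^{1/2} for λ = 1. The predicted maximum is thus Δ = 20 log₁₀(1/F\*) + constant [1, 3, 4].

Later work refined this picture. For undirected networks, the non-backtracking matrix locates the critical point better than the adjacency matrix does [5]. The dynamic range can be enlarged by coincidence detection [6], diverse thresholds [7], ensembles of differently tuned networks [8], or hierarchical modularity [9]. A finite readout time can move the optimum away from criticality [10]. Delayed chemical synapses have been studied numerically [11]. Refractoriness is also known to produce collective oscillations in the active regime [12–14].

The mechanism below needs no change to the model of Ref. [4], and it works on homogeneous networks.

## III. DELAYED KINOUCHI–COPELLI MODEL

### A. Description of the model

Each of N nodes is resting (state 0), excited (state 1) or refractory (states 2, …, m). An excited node passes through the refractory states and returns to rest, so two of its excitations are at least m + 1 steps apart. A node i resting at time t becomes excited at t + 1 through the stimulus, with probability η. Independently, each node j that was excited at time t − τ excites it with probability A_{ij}.

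We take m and τ to be the same throughout the network. We assume that τ > m and that m + 1 does not divide L = τ + 1. Thus

$$
L=r(m+1)+D,\qquad r\ge1,\quad 1\le D\le m. \tag{2}
$$

For m = 1, these are all the positive even delays.

A network is *regular* if all row sums of A are equal, and *primitive* if some power of A is entrywise positive. Products, exponentials and inequalities of vectors are componentwise. The symbol ‖·‖ denotes the maximum norm and its operator norm, and ⟨·⟩ denotes a node average.

### B. Model dynamics

Let p^t be the vector of excitation probabilities. With the small-weight exponential form used in Ref. [4], the governing equation is

$$
p^t=S^t\left[1-(1-\eta)e^{-Ap^{t-L}}\right],\qquad S^t=1-\sum_{s=1}^m p^{t-s}. \tag{3}
$$

Section VI justifies this equation for the stochastic process.

We measure the response after saturation. The resting network is driven with η = 1 until it has fired at least r times, and the stimulus is then lowered to its test value. Up to a shift of time, the relevant initial data are

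$$
p^t=1\ \text{ for } t=0,\,m+1,\dots,(r-1)(m+1),\qquad p^t=0\ \text{ for all other } t<r(m+1). \tag{4}
$$

Earlier firings have no effect on times t ≥ r(m+1).

To accommodate noise we allow small errors in Eq. (3). Put κ = e^{−‖A‖}. A nonnegative sequence is *admissible* if it satisfies Eq. (4), has Σ_{s=0}^m p^{t−s} ≤ 1 for all t, and satisfies Eq. (3) to within κη/4 for t ≥ r(m+1). The exact solution is admissible. We define F(η) as the upper limit of its averages of ⟨p^t⟩; all our estimates also hold for the lower limit.

## IV. ANALYSIS

### A. Response in the active regime

Let G(x) = 1 − e^{−Ax}. We need a standard fact about this map.

**Lemma 1.** *Let A be primitive with λ > 1. For 1/λ < θ ≤ 1, the map θG has a positive fixed point y_θ that attracts every nonzero point of [0,1]^N. Write y = y₁. For any s < 1 we have y_θ ≥ sy when θ is close to 1. The spectral radius μ of diag(1−y)A is less than one.*

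*Proof.* The map is increasing, and G(sx) > sG(x) for x > 0 and 0 < s < 1. Let u > 0 satisfy Au = λu. By primitivity, some iterate of a nonzero point lies between su and 1, for a small s with θG(su) ≥ su. The iterates of su increase and those of 1 decrease, in each case to a positive fixed point.

Two such fixed points x, x′ coincide. Otherwise, after relabelling, s = min_i x_i/x′_i < 1, and x ≥ θG(sx′) > sx′ is a contradiction.

For θ near 1 we have θG(sy) ≥ sy, so y_θ ≥ sy. Finally, diag(1−y)Ay = −(1−y) ln(1−y) < y, which gives μ < 1. ∎

**Theorem 1.** *Let A be primitive with λ > 1. Put k = ⌊m/D⌋ and suppose that*

$$
\lambda\mu^{rk}<1. \tag{5}
$$

*Then for all sufficiently small η > 0 and all t ≥ 1, every admissible sequence satisfies*

$$
\frac1t\sum_{s=0}^{t-1}p^s=\left[\frac rL+\frac{D\ln\lambda}{L^2\ln(1/\eta)}\right]y+O\!\left(\frac1{\ln^2(1/\eta)}+\frac1t\right). \tag{6}
$$

*The constants depend only on A, m and τ.*

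Since μ < 1, condition (5) holds on any primitive network with λ > 1 once the delay is long enough.

On a regular network the exact solution is spatially uniform, so the theorem applies with N = 1 and primitivity is not needed. Putting h = λy gives

$$
\lambda\mu=\lambda^2(1-y)=\left[\frac{h/2}{\sinh(h/2)}\right]^2<1 .
$$

Hence on regular networks Eq. (6) holds for **every λ > 1, every m and every delay of the form (2)**.

The proof follows the mechanism. A delay period contains r volleys. Each occupies m + 1 steps together with its refractory shadow, which leaves D open steps. Activity in an open step grows from η by a factor λ per period. When it becomes large, the next volley moves into that step and a new step opens behind the volley.

Below, η is small, ℓ = ln(1/η), and constants do not depend on η, on time, or on the admissible sequence.

### B. Volleys and tokens

We first fix some constants. By Eq. (5), we can choose δ ∈ (0, 1/2) so that the spectral radius ν of

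$$
Q=\operatorname{diag}\big(1-(1-\delta)y\big)A
$$

satisfies λν^{rk} < 1. In particular ν < 1. Next choose

$$
0<\beta<\min\{1/(2m),\ 1/\|A\|,\ \|y\|/2\}
$$

so small that H = (1−mβ)G has a fixed point greater than (1−δ)y. Applying Lemma 1 to the N coordinate vectors of length β, and using monotonicity, we obtain an integer R such that

$$
H^n(x)\ge(1-\delta)y\qquad\text{for } n\ge R,\ \ x\in[0,1]^N,\ \ \|x\|\ge\beta. \tag{7}
$$

With b_t = Σ_{s=1}^m ‖p^{t−s}‖, admissibility gives, for t ≥ r(m+1),

$$
p^t\le S^t\,Ap^{t-L}+2\eta, \tag{8}
$$

$$
p^t\ge(1-b_t)\,G(p^{t-L})+\kappa\eta/4\qquad\text{if } b_t\le\tfrac12. \tag{9}
$$

**Volleys.** The *initial* volleys occur at t_q = q(m+1), for 0 ≤ q < r. For q ≥ r, define the integer interval

$$
I_q=[\,t_{q-1}+m+1,\ t_{q-r}+L\,).
$$

If some t ∈ I_q has ‖p^t‖ ≥ β, let t_q be the first such time and call volley q *advanced*. Otherwise put t_q = t_{q−r} + L. By induction,

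$$
t_{q-1}+m+1\le t_q\le t_{q-r}+L,\qquad |I_q|\le D .
$$

The times t_q + 1, …, t_q + m form the *shadow* of volley q. The times of I_q before t_q are *open*, and they have ‖p^t‖ < β. Every t ≥ 0 is a volley time, a shadow time or an open time.

**Tokens.** Place a token on each of the D times in I_r. A token at t ∈ I_q moves in one of two ways:

- If t < t_q, it *waits* and moves to t + L ∈ I_{q+r}.
- If t ≥ t_q, it *hops* and moves to t + m + 1 ∈ I_{q+1}.

Every time in every I_q carries exactly one token. Indeed, for q > r the interval I_q splits at t_{q−1−r} + L + m + 1. Its left part consists of the tokens that hopped from I_{q−1}. Its right part consists of those that waited in I_{q−r}, and is empty if q < 2r. The number of hops at volley q equals its advance, t_{q−r} + L − t_q.

**Ages.** The age of a token is the number of waits since its last hop, or since the start. The splitting above shows that token ages are nondecreasing along I_q.

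The age of a time t in the shadow of volley q is the largest α such that t − iL > t_{q−ir} for 0 ≤ i ≤ α. These times t − iL all lie in shadows. If the inequality holds all the way back to an initial volley, we set α = ∞. Shadow ages are nondecreasing along each shadow.

A token of age α at t ∈ I_q has t − iL ≥ t_{q−1−ir} + m + 1 for i ≤ α. Therefore:

(★) Every time in [t − m, t) that lies in the shadow of volley q − 1 has age at least α.

### C. Decay and growth between volleys

**Lemma 2.** *There are constants C₁, C₂ such that the following hold, with T defined by C₂λ^Tη = β.*

*(a) If a token hops to t, then t − L is a shadow time of age at least krT.*

*(b) A token of age α at time t has ‖p^t‖ ≤ C₂λ^αη.*

*(c) Tokens hop only at ages at least T.*

*(d) Shadow times among the m times before t_q have age at least T.*

*(e) A shadow time t of age α has ‖p^t‖ ≤ C₁(ν^α + η).*

*Proof.* We use induction on the volley index q. The shadows of initial volleys have infinite age and p^t = 0. Assume that all statements hold before q. The constant C₁ comes from step (e) and does not depend on C₂.

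(a) Suppose a token hops to t ∈ I_q. Then t_{q−1} + m + 1 ≤ t ≤ t_{q−1−r} + L + m. Since advances are at most D ≤ m, the time t − L is in the shadow of volley q − 1 − r.

Suppose its age α is finite. Then t − (α+2)L ≤ t_{q−1−(α+2)r}. Hence the α + 2 volleys

$$
q-1-(\alpha+1)r,\ \dots,\ q-1-r,\ q-1
$$

have total advance at least t − t_{q−1} ≥ m + 1. There are only D tokens, so one of them hops at least k + 1 times at these volleys.

By (c), successive hops of a token occur at indices that differ by at least 1 + rT and by 1 modulo r. Its hops at indices congruent modulo r are therefore at least r(1 + rT) apart. Thus kr(1 + rT) ≤ (α+1)r, and so α ≥ krT.

(b) Because λν^{rk} < 1, we have ν^{krT} ≤ η for small η. For a token of age zero, (a) and (e) then give ‖p^{t−L}‖ ≤ 2C₁η. For the initial tokens, p^{t−L} = 0.

Now iterate Eq. (8) in the norm max_i |x_i|/u_i, in which A has norm λ. This proves (b), with C₂ determined by C₁ and A.

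(c) If a token hops at volley q, then the volley is advanced. The token at t_q has ‖p^{t_q}‖ ≥ β, so its age is at least T by (b). The other hopping tokens are at least as old.

(d) For an advanced volley, use (c) and (★). Otherwise t_q = t_{q−r} + L. A shadow time s ∈ [t_q − m, t_q) then either belongs to an initial volley, or has s − L among the shadow times just before t_{q−r}. In the second case, s is at least as old as s − L, and induction applies.

(e) By (d), and (e) for earlier volleys, each of the m times before t_q has ‖p^t‖ ≤ β. If volley q is not advanced, Eq. (9) therefore gives p^{t_q} ≥ H(p^{t_{q−r}}).

Call volley q *full* if p^{t_q} ≥ (1−δ)y. Advanced and initial volleys have norm at least β. By Eq. (7), volley q is full unless one of q, q − r, …, q − (R−1)r is advanced or initial.

Follow a shadow time back through its history in steps of L. Its offset from its volley lies in {1, …, m} and increases, forward in time, exactly at advances. The history thus splits into at most m runs of constant offset. In each run, all but the first R volleys are full.

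In the shadow of a full volley, Eq. (8) gives p^s ≤ Qp^{s−L} + 2η. At the remaining steps, of which there are at most mR, the same bound holds with Q/δ in place of Q, because A ≤ Q/δ.

Iterate these bounds in the maximum norm weighted by the Perron vector of Q. The history starts from a vector at most 1, or from zero if α = ∞. This proves (e), with C₁ equal to δ^{−mR} times a constant depending on Q. ∎

Note that T = ℓ/ln λ + O(1).

**Lemma 3.** *Every token hops, and does so at age T + O(1).*

*Proof.* Only the upper bound remains. Let x_i be the value of p at a token of age i that is waiting, and let b be the corresponding sum in Eq. (9).

The preceding m times are shadow times of age at least i, by (★), or open times of age at most i. Lemma 2 gives

$$
b\le m\max\left\{C_1(\nu^i+\eta),\ \beta\min(1,\lambda^{i-T})\right\}. \tag{10}
$$

There is a constant i₀ such that b ≤ mβ for i ≥ i₀. Equation (9) then gives x_{i₀} ≥ κη/4.

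For i₀ < i < T we use G(x) ≥ (1 − ‖Ax‖/2)Ax to get

$$
x_i\ge(1-b)\left(1-\tfrac12\|Ax_{i-1}\|\right)Ax_{i-1},\qquad \|Ax_{i-1}\|\le\lambda^{i-1-T}.
$$

Both prefactors are at least 1/2. By Eq. (10), their deficits from one have bounded sum over i < T. Their product is therefore bounded below.

At the last integer i < T, every component of x_i is thus at least a constant times ηλ^T, which is itself a positive constant. From then on, x_{i+1} ≥ H(x_i) as long as the token waits. Lemma 1 forces ‖x_i‖ > β after a bounded number of further waits, and this is impossible at an open time. ∎

### D. Time-averaged response

It remains to count the volleys and to show that each carries activity y. The second step requires an error much smaller than 1/ℓ, even while a volley is moving.

Put P = ⌊T/3⌋ and ω = ν^P + λ^{−P} + η. Then ω is at most a positive power of η. Define the *window* J_q to consist of

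- the volley time t_q,
- the open times of I_q with age greater than 2P, and
- the times in the shadow of q with age less than P.

Each window is an interval, by the monotonicity of ages. Lemma 2 shows that p^t = O(ω) outside the windows. Let Y_q = Σ_{t∈J_q} p^t.

**Lemma 4.** *For q ≥ r, Y_q = G(Y_{q−r}) + O(ω).*

*Proof.* We establish three properties of the windows.

First, |J_q| ≤ m + 1. The number of shadow times in J_q is at most the number of hops at volleys q, q − r, …, q − (P−1)r. By Lemma 2(c), these hops involve distinct tokens. None of those tokens is an open time of I_q with age greater than 2P. Hence |J_q| ≤ D + 1 ≤ m + 1.

Second, the m times before J_q have p^t = O(ω). The open ones have age at most 2P. The shadow ones have age at least P, by (★) or Lemma 2(d).

Third,

$$
\sum_{t\in J_q}p^{t-L}=Y_{q-r}+O(\omega). \tag{11}
$$

To see this, compare J_q with J_{q−r} + L. By Lemma 2(a,c), no shadow time of age below P turns into a token, and no token of age at most 2P + 1 hops. So the window can gain only tokens whose age has just passed 2P. It can lose only shadow times whose age has just reached P. Both contribute O(ω) to Eq. (11).

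Now let Z_t be the sum of p over the times of J_q up to t. The first two properties give S^t = 1 − Z_{t−1} + O(ω) on J_q. Equation (3) becomes

$$
1-Z_t=(1-Z_{t-1})\,e^{-Ap^{t-L}}+O(\omega).
$$

Iterating across J_q and using Eq. (11) proves the lemma. ∎

*Proof of Theorem 1.* We have Y_q = 1 for q < r, and G^n(1) → y. The derivative of G at y is diag(1−y)A, which has spectral radius μ < 1. So G is a contraction near y in a weighted norm.

By Lemma 4, Y_q − y is O(ω) plus a term that decays geometrically in q. If V is the number of volleys before time t, then

$$
\sum_{s<t}p^s=Vy+O(\omega t+1). \tag{12}
$$

Suppose a token makes w waits and h hops before time t. Then t = Lw + (m+1)h + O(1). Lemma 3 gives w = h(T + O(1)) + O(T), and hence

$$
h=\frac{t}{LT}+O\!\left(\frac t{T^2}+1\right).
$$

Every open time accounts for exactly one wait. Summing over the D tokens,

$$
(m+1)V=t-\sum w+O(1)=\left(1-\frac DL\right)t+\frac{m+1}{L}\sum h+O(1).
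$$

By Eq. (2),

$$
V=\frac{rt}{L}+\frac{Dt}{L^2T}+O\!\left(\frac t{T^2}+1\right).
$$

Substituting this into Eq. (12), with T = ℓ/ln λ + O(1), gives Eq. (6). ∎

### E. Instability of the steady state

The fixed point used in Ref. [4] still exists, but it is usually unstable just above criticality.

**Proposition 1.** *On a regular network, let τ ≥ m and τ ≠ 2m. If λ > 1 is close enough to 1 and η is then small enough, the uniform active steady state of Eq. (3) is linearly unstable.*

*Proof.* At η = 0, let p be the active steady state and put h = λp. Then h → 0 as λ ↓ 1. Uniform perturbations proportional to z^t satisfy

$$
z^L\Big[1+(1-e^{-h})\sum_{s=1}^m z^{-s}\Big]=\frac{h}{e^h-1}.
$$

At h = 0 the roots e^{2πij/L} are simple. Expanding in h, for 0 < j < L,

$$
L\ln|z|=-\frac h2\,\frac{\sin[(2m+1)\pi j/L]}{\sin(\pi j/L)}+O(h^2).
$$

The leading term is positive if L/(2m+1) < j < 2L/(2m+1). For m < L < 2m + 1, take j = 1. For L > 2m + 1, the interval is longer than one and contains an integer. The instability persists for small η by continuity. ∎

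### F. Relation to previous results

Equation (6) replaces the steady-state formula of Ref. [4] for the delays and protocol considered here. The baseline F₀ = r⟨y⟩/L depends on the delay, and the increment is inverse-logarithmic instead of linear. The derivation needs neither small λ − 1 nor the approximation that Ap is parallel to the Perron vector. The out-degree-weighted response of Ref. [4] follows by weighting the components of Eq. (6).

The successive replacement of volleys resembles the heteroclinic cycles of competing species found by May and Leonard [15]. Stone and Holmes [16] showed that weak noise gives such cycles a period logarithmic in its amplitude. Noise-limited switching has also been studied for pulse-coupled oscillators [17]. The logarithmic waiting time is their idea. What we add is its occurrence in the Kinouchi–Copelli model, the response law (6), and the consequences for the dynamic range.

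## V. DYNAMIC RANGE

We first bound what a quiescent or critical network can achieve.

**Proposition 2.** *Let λ ≤ 1. Allow arbitrary delays τ_{ij}, refractory periods m_i and initial probabilities in Eq. (3). If A is primitive, then F(η) ≤ C√η, with C independent of all these choices. The same C works for cA with 0 ≤ c ≤ 1. If A is regular, then F(η) ≤ √(2η).*

*Proof.* Let p̄ be any limit point of the time averages. Dropping the refractory factor and using concavity gives p̄ ≤ 1 − (1−η)e^{−Ap̄}.

Let v be the left Perron vector, normalized to sum to one, and put z = v·p̄. We have 1 − e^{−h} ≤ h − κh²/2 for 0 ≤ h ≤ ‖A‖. Jensen's inequality then gives

$$
(1-\lambda)z+\tfrac12\kappa\lambda^2z^2\le\eta .
$$

Since z ≤ 1 and 1 − λ + κλ²/2 ≥ κ/2, we get z² ≤ 2η/κ. Also ⟨p̄⟩ ≤ z/min_i v_i. The same v and κ serve for cA.

In the regular case take z = max_i p̄_i instead. Then z ≤ 1 − (1−η)e^{−z}, so η ≥ 1 − (1−z)e^z ≥ z²/2. ∎

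**Corollary.** *Under the hypotheses of Theorem 1, as F\* → 0,*

$$
\Delta=\frac{10\,D\,\langle y\rangle\log_{10}\lambda}{L^2\,F^*}+O(1). \tag{13}
$$

*The same network rescaled to any λ ≤ 1 has Δ ≤ 20 log₁₀(1/F\*) + O(1), whatever its delays and refractory periods.*

*Proof.* Equation (6) gives F − F₀ = B/ℓ + O(ℓ^{−2}), with B = D⟨y⟩ ln λ/L². The first crossing of F\* therefore occurs at ℓ = B/F\* + O(1). For λ ≤ 1, Proposition 2 gives F₀ = 0 and η\* ≥ (F\*/C)². ∎

For example, a regular network with m = 1, τ = 2 and λ = 2 has y ≈ 0.797, so Δ is asymptotically about 0.27/F\* decibels.

The advantage also appears when the threshold is not small. Kinouchi and Copelli [1] use the stimuli whose responses lie between 10% and 90% of the way from F₀ to F(1). Let Δ₁₀₋₉₀ be the length in decibels of the longest interval of η with this property. For an increasing response this is the usual definition.

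**Theorem 2.** *Consider a regular network with m = 1 and τ = 2. For λ ≤ 1, Δ₁₀₋₉₀ < 30 dB. As λ → ∞,*

$$
F(\lambda^{-a})=\frac{a+1}{3a+2}+O\!\left(\frac1{\ln\lambda}\right)\quad\text{uniformly for }5\le a\le6, \tag{14}
$$

*and Δ₁₀₋₉₀ ≥ 10 log₁₀λ − O(1).*

*Proof.* Here F(1) = 1/2. For λ ≤ 1, Proposition 2 shows that F ≥ 1/20 requires η ≥ 1/800. This gives the first claim.

Now let λ be large and η = λ^{−a}. The symbols ≲ and ≍ denote comparison up to absolute constants. Put g(x) = 1 − (1−η)e^{−λx}, so that g(x) ≍ min(1, η + λx).

Call a time s *ready* if p^s ≥ 1/2 and p^{s−1} ≤ C₀η. The absolute constant C₀ ≥ 1 is fixed below, and λ is taken large in terms of it. Time 0 is ready.

For a ready time s, let z_n, x_n, w_n be the values of p at times s + 3n − 1, s + 3n, s + 3n + 1. For n ≥ 1,

$$
z_n=(1-w_{n-1})g(z_{n-1}),\qquad x_n=(1-z_n)g(x_{n-1}),\qquad w_n=(1-x_n)g(w_{n-1}).
$$

Let n\* be the first n ≥ 1 with z_n ≥ 1/2. Induction gives x_n ≥ 1/3 and w_n ≤ 2/3 for n < n\*. For 1 ≤ n ≤ n\* we then have 0 ≤ 1 − z_n − x_n ≤ e^{−λ/3} ≤ η/3 ≤ z_n. Consequently

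$$
z_n\asymp g(z_{n-1}),\qquad w_n\asymp z_n\,g(w_{n-1}). \tag{15}
$$

Let n₁ be the first n with z_n > 2/λ. Since z_n ≲ C₀λ^nη for n ≤ 4, we have n₁ ≥ 4 and n\* ≥ 5. Since z₁ ≳ λ^{−6}, Eq. (15) gives n₁ ≤ 7. It also gives, in turn,

$$
w_1\lesssim C_0\lambda\eta,\qquad w_2\lesssim C_0^2\eta/\lambda,\qquad w_3\lesssim C_0^3\eta/\lambda^2 .
$$

Thus λw₃ ≤ η. For 4 ≤ n < n₁ we have λw_n ≲ η + λw_{n−1} ≲ η. Hence w_n ≍ z_nη for 4 ≤ n ≤ n₁, with constants independent of C₀.

If n₁ < n\*, then z_{n₁+1} ≥ (1 − O(η))(1 − e^{−2}) > 1/2. So n\* is n₁ or n₁ + 1, and

$$
w_{n^*-1}\asymp z_{n^*-1}\,\eta .
$$

For a suitable absolute C₀, the time s′ = s + 3n\* − 1 is therefore ready again.

Write n = n\* − 1, and let z₁′ be the value of z₁ in the next cycle. We have λz_n ≳ 1 and z_n ≍ λ^{n−1}z₁. It follows that

$$
z_1'\asymp\eta+\lambda w_n\asymp\eta\,\lambda^{n}z_1 .
$$

Take logarithms and sum over cycles. Since η/3 ≤ z₁ ≤ 1, the average of n is a + O(1/ln λ). A cycle covers the 3n + 2 times from s + 2 to s′ + 1, and its total activity is n + 1 + O(λη). This proves Eq. (14).

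By Theorem 1, F₀ = y/3, which is exponentially close to 1/3. The 10% and 90% levels are therefore exponentially close to 7/20 and 29/60. The function (a+1)/(3a+2) decreases from 6/17 at a = 5 to 7/20 at a = 6. So F lies between the two levels for 5 ≤ a ≤ 6 − O(1/ln λ), which proves the last claim. ∎

## VI. FINITE STOCHASTIC NETWORKS

We now remove the independence assumption behind Eq. (3). Consider the stochastic model on NM units, divided into N populations of size M. Its transmission matrix W has entries at most ε ≤ 1.

Let W̄ have the entry A_{ij}/M from every unit of population j to every unit of population i, and put

$$
\sigma=\max_{X\in\{0,1\}^{NM}}\frac1M\big\|(W-\overline W)X\big\|_1 .
$$

Let p_i^t now denote the random fraction of population i that is excited at time t, under the protocol of Sec. III B.

**Theorem 3.** *Assume the hypotheses of Theorem 1, with η sufficiently small and ε + σ ≤ κη/8. Then Eq. (6) holds for all t ≤ t_max with probability at least*

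$$
1-2Nt_{\max}\exp(-\kappa^2\eta^2M/32).
$$

*Proof.* Let X^t indicate the excited units. Given the past, the units fire independently at time t. The fraction of population i that is available is exactly S_i^t. An available unit a fires with probability

$$
1-(1-\eta)\prod_b\left(1-W_{ab}X_b^{t-L}\right).
$$

Put h = (WX^{t−L})_a. Since (1−x)e^x ≥ 1 − x², the product differs from e^{−h} by at most εhe^{−h} ≤ ε. Replacing W by W̄ changes the population average by at most σ.

The conditional mean of p^t thus satisfies Eq. (3) to within κη/8. By Hoeffding's inequality [18], an average of M independent variables in [0,1] deviates from its mean by more than s with probability at most 2e^{−2Ms²}. Take s = κη/8 and sum over populations and times.

Outside the exceptional event, the sequence is admissible up to t_max. Continue it by Eq. (3) and apply Theorem 1. ∎

The theorem includes sparse random networks. Take N = 1 and A = λ > 1. Link each ordered pair independently with probability K/M, using a weight uniform on [0, 2λ/K], where 4λ² ≤ K ≤ M. Then ε = 2λ/K.

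For fixed X, each component ξ of √K(W − W̄)X is a sum of independent centered terms bounded by one, with total variance at most 4λ². Hence E e^{|ξ|} ≤ 2e^{4λ²}. The rows are independent, so a union bound over X gives

$$
\Pr\left\{\sigma>\frac{4\lambda^2+3}{\sqrt K}\right\}\le(4e^{-3})^M\le e^{-M}.
$$

A mean degree K of order η^{−2}, independent of M, therefore suffices. Equation (6) then holds with high probability for a time exponential in M.

## VII. DISCUSSION

The prediction of Ref. [4] has two parts, and they fare differently. In the cases treated here, self-sustained activity still requires λ > 1. The dynamic range, however, is not maximized at λ = 1. On a regular network with a delay of the form (2), every λ > 1 outperforms the critical point once the response threshold is small enough. The largest eigenvalue keeps a central role, since it sets the time ln(1/η)/ln λ that a token must wait. The readout is also fast: by Eq. (6), an averaging time large compared with ln(1/η) resolves the increment over the baseline.

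The results have three limits.

1. They concern the response after saturation. Other initial conditions may lead to other attractors, and we do not claim global attraction.
2. They assume a common delay and a common refractory period. They do not conflict with the simulations of Ref. [4] that used mixed or zero delays. We expect a spread of delays to cut off the logarithmic regime at small η, but we have not proved this. Delays τ ≤ m, and resonant delays for which m + 1 divides τ + 1, are not covered by Theorem 1.
3. The dynamic-range formulas refer to the large-connectivity equation (3), as do those of Ref. [4]. Theorem 3 realizes Eq. (6) on a finite network for stimuli above a level set by its connectivity. We have not tried to optimize that level.
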